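\documentclass[11pt]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{enumerate, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Monochromatic partitions with arbitrarily many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which hereditary classes of edge-coloured graphs admit partitions into a bounded number of monochromatic cycles, with no restriction on the number of colours. It is necessary and sufficient that, for some $t$, every $t$ vertices span two disjoint edges of the same colour. The same condition suffices when cycles are replaced by any sequence of bounded-degree graphs, and it does so for hypergraphs of every uniformity. For bipartite graphs and tight cycles, the number of pieces is polynomial in $t$. We also show that if every vertex set $S$ spans a monochromatic cycle of length at least $|S|/\rho$, then there is a partition into $\rho^{2+o(1)}$ monochromatic cycles, and that the exponent $2$ is best possible.
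\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP91} discovered that the number of monochromatic cycles needed to partition the vertices of an $r$-edge-coloured complete graph is bounded independently of the order of the graph. (Here and below, single vertices and edges count as cycles.) Their bound was $O(r^2\log r)$. For large complete graphs, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS06} lowered it to $O(r\log r)$, while Li and Wang~\cite{LW26} recently proved that $\Omega(r\log\log r)$ cycles can be necessary.

The existence of a bound has since been established in many other settings (see~\cite{Gy16} for a survey). One may vary the host: S\'ark\"ozy~\cite{S11} treated graphs of bounded independence number, extending a theorem of P\'osa~\cite{Po63} for one colour. One may vary the pieces: Grinshpun and S\'ark\"ozy~\cite{GS16}, for two colours, and Corsten and Mendon\c{c}a~\cite{CM21}, for any fixed number, replaced cycles by arbitrary graphs of bounded degree, and Gir\~ao and Janzer~\cite{GJ21} gave strong bounds for bipartite pieces. One may vary the uniformity: Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS20} dealt with tight cycles in hypergraphs of bounded independence number. Finally, Conlon and Stein~\cite{CS16} showed that even the number of colours need not be bounded. They proved that $O(r^2\log r)$ cycles suffice for a complete graph whose colouring is \emph{$r$-local}, meaning that no vertex meets more than $r$ colours (see~\cite{LS17,S20} for improvements when the graph is large).

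It is natural to ask what property of the colouring is responsible for these results. In each of them the hypothesis is \emph{hereditary}, that is, inherited by induced subgraphs. We identify the weakest hereditary hypothesis that works.

Throughout, a \emph{$k$-graph} is a finite $k$-uniform hypergraph with $k\geq 2$. An edge-coloured $k$-graph need not be complete and may use any number of colours. A sequence $\cF=(F_1,F_2,\dots)$ of $k$-graphs is \emph{$\Delta$-bounded} if $F_m$ has $m$ vertices, each lying in at most $\Delta$ edges. An \emph{$\cF$-tile}, or simply a tile, is a monochromatic copy of some $F_m$.

\begin{theorem}\label{thm:main}
For all natural numbers $k\geq 2$, $t$ and $\Delta$, there is a constant $C$ with the following property. Let $H$ be an edge-coloured $k$-graph in which every $t$ vertices span two disjoint edges of the same colour. Then, for any $\Delta$-bounded sequence $\cF$ of $k$-graphs, $V(H)$ can be partitioned into at most $C$ $\cF$-tiles.
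\end{theorem}

If $H$ has $r$ colours and independence number $\alpha$, then any $\alpha+kr+1$ vertices span $r+1$ disjoint edges, so the hypothesis holds. It also holds when the colouring is only $r$-local.\footnote{Suppose that $t>\alpha$ vertices span no two disjoint edges of the same colour. A colour meeting $v$ of these vertices then has at most $kvt^{k-2}$ edges among them, giving at most $krt^{k-1}$ edges in all. By averaging, there are at least $\binom{t}{k}/\binom{\alpha+1}{k}\geq (t/(\alpha+1))^k$ edges. Hence $t\leq kr(\alpha+1)^k$.} Theorem~\ref{thm:main} therefore contains the boundedness assertions of all the results above, together with all their combinations. On the other hand, a set which spans no two disjoint edges of the same colour typically contains no large tile at all. This gives a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\cF$ be a $\Delta$-bounded sequence of $k$-graphs such that $F_m$ has two disjoint edges whenever $m>m_0$, and let $\mathcal C$ be a hereditary class of edge-coloured $k$-graphs. If all members of $\mathcal C$ satisfy the hypothesis of Theorem~\ref{thm:main} with a common value of $t$, then they can all be partitioned into a bounded number of $\cF$-tiles. Otherwise, for every $n$, some $n$-vertex member of $\mathcal C$ requires at least $n/m_0$ tiles.
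\end{corollary}

For complete graphs, the canonical Ramsey theorem of Erd\H{o}s and Rado~\cite{ER50} shows that there are just two obstructions: large rainbow cliques, and large lexicographic cliques, in which $v_iv_j$ has colour $i$ whenever $i<j$.

We deduce Theorem~\ref{thm:main} from a quantitative statement. For $p\geq k$, a \emph{$p$-clique of colour $c$} is a set of $p$ vertices whose $k$-subsets are all edges of colour $c$. We call $H$ \emph{$(p,t)$-repetitive} if every set of $t$ vertices contains two disjoint $p$-cliques of the same colour. A $k$-graph is \emph{$p$-partite} if its vertices can be divided into $p$ classes so that no edge meets a class twice.

\begin{theorem}\label{thm:poly}
For all natural numbers $p\geq k\geq 2$ and $\Delta$, there is a constant $C$ with the following property. If $\cF$ is a $\Delta$-bounded sequence of $p$-partite $k$-graphs and $t\geq 2$, then the vertex set of any $(p,t)$-repetitive $k$-graph can be partitioned into at most $t^C$ $\cF$-tiles.
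\end{theorem}

If all large members of $\cF$ contain two disjoint complete subgraphs on $p$ vertices, then this is best possible up to the value of $C$, and it is so for every host. Indeed, if $t$ is chosen as small as possible, then some induced subgraph needs $\Omega(t)$ tiles. For $p=k$, the hypothesis is that of Theorem~\ref{thm:main}. Taking tight cycles of length divisible by $k$, padded with isolated vertices, we find that an $r$-locally coloured $k$-graph with independence number $\alpha$ can be partitioned into $(r+\alpha)^{O_k(1)}$ monochromatic tight cycles and single vertices. For $r$-coloured complete $k$-graphs, a polynomial bound is due to Bandyopadhyay and Lo~\cite{BL24}.

For cycles in graphs we can determine the correct exponent, in terms of the most obvious necessary condition. Say that an edge-coloured graph has \emph{ratio at most $\rho$} if every non-empty vertex set $S$ spans a monochromatic cycle with at least $|S|/\rho$ vertices. This must hold if every induced subgraph has a partition into at most $\rho$ monochromatic cycles. In the other direction, repeatedly removing a longest monochromatic cycle from an $n$-vertex graph gives a partition into $O(\rho\log n)$ cycles. We show that the dependence on $n$ can be removed, at the cost of roughly another factor of $\rho$.

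\begin{theorem}\label{thm:cycles}
For $\rho\geq 2$, the vertex set of any edge-coloured graph with ratio at most $\rho$ can be partitioned into $O(\rho^2\log^2\rho)$ monochromatic cycles. There are edge-coloured complete graphs with ratio at most $\rho$ for which $\Omega(\rho^2/\log\rho)$ cycles are necessary.
\end{theorem}

Section~\ref{sec:embedding} contains the embedding results that we need. Theorems~\ref{thm:main} and~\ref{thm:poly} are proved in Section~\ref{sec:tilings} and Theorem~\ref{thm:cycles} in Section~\ref{sec:cycles}. The last section discusses the limits of these results. No regularity lemma is used, and all logarithms are natural.

\section{Embedding lemmas}\label{sec:embedding}

The aim of this section is to find large monochromatic subgraphs of bounded degree in a repetitive colouring. For $K\subseteq V_1\times\dots\times V_q$, write $d(K)=|K|/(|V_1|\cdots|V_q|)$ for its \emph{density}. Let $J$ be a $q$-partite $q$-graph with classes $X_1,\dots,X_q$. By a \emph{map} on $J$ we always mean one that sends each $X_i$ into $V_i$. An \emph{embedding of $J$ into $K$} is an injective map that sends every edge to a member of $K$.

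Our first lemma is a counting form of the dependent random choice argument of Conlon, Fox and Sudakov~\cite{CFS09} (see also~\cite{FS09}). Since we need parts of unequal sizes, we include the proof.

\begin{lemma}\label{lem:count}
For all $q\geq2$ and $D\geq 1$, there is $a$ such that the following holds for $0<\eps\leq 1/2$ and $\delta=\eps^a$. Let $V_1,\dots,V_q$ be disjoint non-empty sets and let $K\subseteq V_1\times\dots\times V_q$ have density at least $\eps$. If $J$ is a $q$-partite $q$-graph with maximum degree at most $D$ and $v(J)\leq\delta\min_i|V_i|$, then a uniformly random map on $J$ is an embedding into $K$ with probability at least $\delta^{v(J)}$.
\end{lemma}

\begin{proof}
For $2\leq i\leq q$, an \emph{$i$-shape} is an $(i-1)$-partite $(i-1)$-uniform hypergraph, with classes indexed by $1,\dots,i-1$, which has between $1$ and $D$ edges and no isolated vertex. Let $P=P(q,D)$ bound the number of shapes up to isomorphism. Put $w=Dq+1$, $\eps_q=\eps$, $\eps_{i-1}=\eps_i^w/2$ and
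\[
\beta=\frac{\eps_1}{2P(4Dq)^{Dq}},\qquad \pi=\frac{P\beta^w}{\eps_1},\qquad \lambda=\frac{4Dq}{\beta},
\]
so that $\pi\lambda^{Dq}=1/2$. Choose $a$ so that $\eps^a\leq\beta/4$ for all $\eps\leq 1/2$.

Starting from $K_q=K$, we construct sets $K_i\subseteq V_1\times\dots\times V_i$ with $d(K_i)\geq\eps_i$. Given $K_i$, where $i\geq 2$, pick $z_1,\dots,z_w\in V_i$ uniformly and independently, and let $K_{i-1}$ consist of those $u$ with $(u,z_j)\in K_i$ for all $j$. Call a map $\psi$ on an $i$-shape $S$ \emph{dangerous} if it sends all edges into $K_{i-1}$, but fewer than $\beta|V_i|$ vertices $z$ satisfy $(\psi(e),z)\in K_i$ for all edges $e$ of $S$. Let $\pi_S$ be the proportion of maps on $S$ that are dangerous. Any fixed map is dangerous with probability at most $\beta^w$, and $\mathbb E\, d(K_{i-1})\geq\eps_i^w=2\eps_{i-1}$ by convexity. Hence there is an outcome with
\[
d(K_{i-1})-\frac{\eps_{i-1}}{P\beta^w}\sum_S\pi_S\geq\eps_{i-1}.
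\]
Fix it. Then $d(K_{i-1})\geq\eps_{i-1}$ and $\pi_S\leq\pi$ for every $i$-shape $S$.

For each non-isolated $x\in X_i$ with $i\geq2$, let $S_x$ be the $i$-shape obtained by restricting the edges through $x$ to $X_1\cup\dots\cup X_{i-1}$. It has at most $Dq$ vertices. We embed the vertices of $J$ one at a time, beginning with $X_1$ and ending with $X_q$, so that the following conditions hold throughout.
\begin{enumerate}[(a)]
\item If the first $i\geq 1$ vertices of an edge have been embedded, then their images form a member of $K_i$.
\item If exactly $j$ vertices of $S_x$ have been embedded, then a uniformly random extension to a map on $S_x$ is dangerous with probability at most $\pi\lambda^j$.
\end{enumerate}
Suppose that $y\in X_i$ is next. There are at least $\beta|V_i|$ images for $y$ that preserve (a). This is clear if $y$ is isolated or $i=1$. Otherwise, $S_y$ has been completely embedded, its edges go to $K_{i-1}$ by (a), and its map is not dangerous by (b), since $\pi\lambda^{Dq}<1$. The vertex $y$ lies in at most $Dq$ of the shapes $S_x$, so, by Markov's inequality, at most $Dq|V_i|/\lambda=\beta|V_i|/4$ images violate (b). At most $v(J)\leq\beta|V_i|/4$ are already occupied. This leaves at least $\beta|V_i|/2\geq\delta|V_i|$ choices at each step, as required.
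\end{proof}

To \emph{pad} a set which meets each of $q$ classes at most once is to extend it to a $q$-set by adding a new vertex, used nowhere else, to each class that it misses.

\begin{lemma}\label{lem:ramsey}
For all $p\geq k\geq2$ and $D\geq 1$, there is a natural number $a$ such that the following holds for $t\geq2$. If $H$ is a $(p,t)$-repetitive $k$-graph and $U\subseteq V(H)$, then $H[U]$ contains a monochromatic copy of every $p$-partite $k$-graph $F$ with maximum degree at most $D$ and $v(F)\leq t^{-a}|U|$.
\end{lemma}

\begin{proof}
We may assume that $u=|U|\geq t$, and hence that $t\geq 2p$. Let $n_c$ be the number of $p$-cliques of colour $c$ in $U$. By averaging over the $t$-subsets of $U$, at least $\binom{u}{2p}/\binom{t}{2p}\geq(u/t)^{2p}$ sets are the union of two disjoint $p$-cliques of the same colour. Thus $\sum_c n_c^2\geq(u/t)^{2p}$. Since $\sum_c n_c\leq u^p$, some colour $c$ has $n_c\geq t^{-2p}u^p$.

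Put $\eps=(pt^2)^{-p}$. By considering a random partition, we can write $U=V_1\cup\dots\cup V_p$ so that the set $K\subseteq V_1\times\dots\times V_p$ of cliques of colour $c$ has size at least $\eps u^p$. In particular, $d(K)\geq\eps$ and $|V_i|\geq\eps u$ for all $i$. Padding the edges of $F$ gives a $p$-partite $p$-graph with maximum degree at most $D$ and at most $(1+pD)v(F)$ vertices. If $a$ is large enough, Lemma~\ref{lem:count} embeds it into $K$, and this yields a copy of $F$ in colour $c$.
\end{proof}

\section{Bounded-degree tiles}\label{sec:tilings}

We now turn to Theorems~\ref{thm:main} and~\ref{thm:poly}. As in~\cite{EGP91}, the plan is to set aside an absorbing structure, cover most of the other vertices greedily and use the absorber to deal with those that are left. Some of the leftover vertices may be of no use to the absorber. Following~\cite{BCFPS20,CM21}, we then start again among these vertices, and use a Ramsey argument to limit the number of rounds. The main new ingredient is Lemma~\ref{lem:patch}, which covers a set of leftover vertices exactly, at polynomial cost, using only the count in Lemma~\ref{lem:count}.

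Until the end of the proof of Theorem~\ref{thm:poly}, we let $H$ be a $(p,t)$-repetitive $k$-graph with $t\geq 2$, and $\cF$ a $\Delta$-bounded sequence of $p$-partite $k$-graphs. All constants, including implicit ones, depend only on $k$, $p$ and $\Delta$.

Our absorber is built from a template of Montgomery~\cite[Lemma 2.8]{M14} (see also~\cite{M19}).

\begin{lemma}\label{lem:template}
There is a natural number $h_0$ such that, for every integer $h\geq h_0$, there is a bipartite graph with maximum degree at most $40$ and classes $X$ and $Y\cup Y'$, where $|X|=3h$ and $Y$, $Y'$ are disjoint sets of size $2h$, which has a perfect matching between $X$ and $Y\cup Y''$ for every $Y''\subseteq Y'$ with $|Y''|=h$.
\end{lemma}

\begin{lemma}\label{lem:absorber}
There is a constant $a$ such that, for every $U\subseteq V(H)$ and every natural number $g\leq t^{-a}|U|$, there are sets $A\subseteq Z\subseteq U$ with $|A|=g$ and the following property. For every $A'\subseteq A$, the set $Z\setminus A'$ can be partitioned into at most two tiles.
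\end{lemma}

\begin{proof}
Let $a_1$ be given by Lemma~\ref{lem:ramsey} for $D=40\Delta$, and put $h=h_0t^{a_1}g$ and $m=3ph$. Take the template from Lemma~\ref{lem:template} and identify $X$ with $3h$ vertices from the largest class of $F_m$. Choose $A\subseteq Y^*\subseteq Y'$ with $|A|=g$ and $|Y^*|=h+g$. Form $F^+$ from $F_m$ by replacing $X$ with $Y\cup Y^*$, and replacing each edge $e$ that contains some $x\in X$ with the edges $(e\setminus\{x\})\cup\{y\}$, where $y$ ranges over the template neighbours of $x$ in $Y\cup Y^*$.

The $k$-graph $F^+$ is $p$-partite, has maximum degree at most $40\Delta$ and has $m+g\leq 4ph_0t^{a_1}g$ vertices. For large $a$, Lemma~\ref{lem:ramsey} gives a monochromatic copy of it in $U$. Identify $F^+$ with this copy and let $Z$ be its vertex set.

Let $A'\subseteq A$. Since $|Y^*\setminus A|=h\geq t^{a_1}g$, Lemma~\ref{lem:ramsey} gives a tile with exactly $g-|A'|$ vertices in $Y^*\setminus A$ (no tile is needed if $A'=A$). Removing this tile and $A'$ leaves a subset $Y''$ of $Y^*$ of size $h$. A perfect matching between $X$ and $Y\cup Y''$ now defines a copy of $F_m$ that spans the rest of $Z$.
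\end{proof}

Next we describe which leftover vertices can be covered. Put $s=(k\Delta)^2$ and $q=ps$. A \emph{frame of colour $c$} is a family $(v_{ij})_{i\in[p],j\in[s]}$ of distinct vertices, any $k$ of which with distinct first indices form an edge of colour $c$. A further vertex $b$ \emph{fits} this frame if it forms an edge of colour $c$ with any $k-1$ of the $v_{ij}$ whose first indices are distinct and different from $1$. In other words, a frame is a monochromatic complete $p$-partite $k$-graph, and $b$ fits it if $b$ can be added to its first class.

\begin{lemma}\label{lem:patch}
There is a constant $a$ such that the following holds for $0<\eps\leq1/2$. Let $c$ be a colour, and let $B$ and $V_{ij}$, for $i\in[p]$ and $j\in[s]$, be disjoint vertex sets with $|V_{ij}|\geq\eps^{-a}|B|$. Suppose that, for every $b\in B$, the set $L_b\subseteq\prod V_{ij}$ of frames of colour $c$ that $b$ fits has density at least $\eps$. Then $B$ can be covered by at most $\eps^{-a}$ disjoint tiles, which lie in $B\cup\bigcup V_{ij}$ and have at most $\eps^{-a}|B|$ vertices in total.
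\end{lemma}

\begin{proof}
Assume that $B\neq\emptyset$. Let $\delta$ be given by Lemma~\ref{lem:count} for $q$, $D=\Delta+2$ and density $\eps/4$. Put $M=3q^2\Delta$ and $\theta=\delta^M$, let $\ell$ be the least integer greater than $(4/\eps)\log(8/\theta^2)$, and put $n=2\ell|B|$. Since $\theta^{-1}$ and $\ell$ are at most $\eps^{-O(1)}$, we may choose $a$ so that
\begin{equation}\label{eq:room}
8\theta^{-2}Mn\leq\min\{\delta,\eps/4\}\cdot\eps^{-a}|B|.
\end{equation}

Let $F=F_{qn}$. Call two vertices of $F$ adjacent if they share an edge, and write $N(x)$ for the set of vertices adjacent to $x$. We can greedily assign labels from $[s]$ so that distinct vertices at distance at most two receive different labels. Together with the $p$ classes of $F$, this divides $V(F)$ into $q$ sets indexed by $[p]\times[s]$. Choose $n$ vertices from one of these sets and call them \emph{slots}. By renaming the classes, we may assume that the slots have first index $1$. No two slots are adjacent or have a common neighbour.

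Form a $q$-partite $q$-graph $J$ by padding each edge of $F$, each single vertex of $F$ and, for each slot $x$, the set $N(x)$. Write $e_x$ for the edge obtained from $N(x)$. The $n$ edges $e_x$ are pairwise disjoint. Moreover, $J$ has maximum degree at most $\Delta+2$, no isolated vertex and at most $q(\Delta qn+qn+n)\leq Mn$ vertices.

An embedding $\phi$ of $J$ into a set of frames of colour $c$ restricts to a copy of $F$ in colour $c$. If $\phi(e_x)\in L_b$, then $b$ may replace $\phi(x)$ in this copy. Say that $\phi$ \emph{serves} $b$ if this happens for at least $|B|$ slots $x$. Any set of vertices served by $\phi$ can be assigned greedily to distinct suitable slots. As no edge contains two slots, the replacements can then be made simultaneously. It is therefore enough to find at most $8\theta^{-2}$ embeddings with disjoint images such that each $b\in B$ is served by one of them. The bounds in the lemma will then follow from~\eqref{eq:room}.

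\begin{claim}
Let $K\subseteq\prod V_{ij}$ be a set of frames of colour $c$ with $d(K)\geq\eps/4$. Then there are a set $K'\subseteq K$ with $d(K')\geq\theta^2/8$ and an embedding of $J$ into $K$ that serves every $b\in B$ with $|L_b\cap K'|\geq\eps|K'|/4$.
\end{claim}

To prove the claim, let $K^0=K$ and let $\Phi^0$ be the set of all embeddings of $J$ into $K$. Writing $\mathbb P$ for the uniform distribution on all maps on $J$, we have $\mathbb P(\Phi^0)\geq\theta^n$ by Lemma~\ref{lem:count} and~\eqref{eq:room}. Given $K^u$ and $\Phi^u$, look for a vertex $b\in B$ such that $|L_b\cap K^u|\geq\eps|K^u|/4$ and at least $2^{-|B|}|\Phi^u|$ members of $\Phi^u$ fail to serve $b$. If there is one, let $\Phi^{u+1}$ be the set of these members and let $K^{u+1}=K^u\setminus L_b$. Otherwise, stop.

Suppose that $u\leq\ell$ and that $K^u$ is defined. Every member of $\Phi^u$ sends at most $u|B|\leq n/2$ of the edges $e_x$ outside $K^u$. Under $\mathbb P$, the images of these edges are independent and uniformly distributed. Hence
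\[
\theta^n2^{-n/2}\leq\theta^n2^{-u|B|}\leq\mathbb P(\Phi^u)\leq 2^n d(K^u)^{n/2},
\]
which gives $d(K^u)\geq\theta^2/8$. But $d(K^u)\leq e^{-\eps u/4}$, so the process stops at some $u<\ell$. Take $K'=K^u$. Since $|B|2^{-|B|}<1$, some member of $\Phi^u$ serves all the required vertices. This proves the claim.

Now let $K_1$ be the set of all frames of colour $c$ in $\prod V_{ij}$. As long as $d(K_u)\geq\eps/4$, apply the claim to $K_u$ to obtain $K_u'$ and $\phi_u$. Form $K_{u+1}$ from $K_u$ by deleting $K_u'$ and all frames that meet the image of $\phi_u$. The sets $K_u'$ are disjoint, so there are at most $8\theta^{-2}$ rounds. The images of the $\phi_u$ are disjoint because $J$ has no isolated vertex.

By~\eqref{eq:room}, the frames that meet one of these images have density at most $\eps/4$. Those that survive every round have density less than $\eps/4$. If no $\phi_u$ served $b$, we would therefore have
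\[
d(L_b)\leq\frac{\eps}{4}\sum_u d(K_u')+\frac{\eps}{4}+\frac{\eps}{4}<\eps,
\]
contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:ramsey}, there is an integer $T=t^{O(1)}$ such that every $T$ vertices span a monochromatic complete $p$-partite $k$-graph with classes of size $s+2$. Let $a$ and $a'$ be the constants from Lemmas~\ref{lem:absorber} and~\ref{lem:patch}, respectively, and put
\[
\eps=T^{-p(s+2)},\qquad\Lambda=(\eps/2)^{-a'},\qquad\gamma=\frac{\eps}{2q\Lambda T}.
\]
Each of $\eps^{-1}$, $\Lambda$ and $\gamma^{-1}$ is $t^{O(1)}$.

Let $U_1=V(H)$. At stage $l$ we are given a set $U_l$. If $|U_l|<t^a$, we cover it by single vertices and stop. Otherwise, we use Lemma~\ref{lem:absorber} to choose $A_l\subseteq Z_l\subseteq U_l$ with $|A_l|=\lfloor t^{-a}|U_l|\rfloor$. By Lemma~\ref{lem:ramsey}, and since a single vertex is a tile, every non-empty set $S$ contains a tile with at least $t^{-O(1)}|S|$ vertices. We can therefore greedily remove $t^{O(1)}$ disjoint tiles from $U_l\setminus Z_l$ so as to leave a set $R_l$ with $|R_l|\leq\gamma|A_l|$.

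Given an injection $f\colon[p]\times[s]\to[l]$ and a colour $c$, say that $b\in R_l$ has \emph{type} $(f,c)$ if the frames of colour $c$ that $b$ fits have density at least $\eps$ in $\prod A_{f(i,j)}$. Let $B_l$ be the set of vertices in $R_l$ that have at least one type, and pass to the next stage with $U_{l+1}=R_l\setminus B_l$.

We claim that the process stops before $A_T$ is defined. If not, choose $w_l\in A_l$ uniformly and independently for each $l\in[T]$. By the choice of $T$ and $\eps$, there is an injection $f\colon[p]\times[s+2]\to[T]$ such that, with probability at least $\eps$, the vertices $w_{f(i,j)}$ form a monochromatic complete $p$-partite $k$-graph with classes indexed by $i$. By symmetry, we may assume that the largest value of $f$ is $l=f(1,s+1)$. Fix the vertex $b=w_l$ and the $p$ vertices $w_{f(i,s+2)}$ so that the conditional probability of this event is still at least $\eps$. These $p$ vertices determine the colour $c$. But then, at stage $l-1$, the vertex $b$ had type $(f',c)$, where $f'$ is the restriction of $f$ to $[p]\times[s]$. This contradicts $b\in U_l$.

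It remains to cover the sets $B_l$ and $Z_l$. A frame has only one colour, so for each $f$ at most $1/\eps$ types $(f,c)$ occur. Thus each $B_l$ splits into at most $T^q/\eps$ parts, each consisting of vertices with a common type. We cover these parts one at a time. For a part $B\subseteq B_l$ of type $(f,c)$, we apply Lemma~\ref{lem:patch} with $\eps/2$ in place of $\eps$, taking $V_{ij}$ to be the set of vertices of $A_{f(i,j)}$ not yet used in a tile.

To see that this is possible, note that $|A_1|\geq|A_2|\geq\cdots$ and that $A_u$ is only used for the sets $B_l$ with $l\geq u$. Hence, at any time, the number of used vertices in $A_u$ is at most
\[
\Lambda\sum_{l\geq u}|B_l|\leq\Lambda T\gamma|A_u|=\frac{\eps}{2q}|A_u|.
\]
Deleting them reduces each relevant density by at most $\eps/2$, and $|V_{ij}|\geq|A_l|/2\geq\Lambda|B|$. So the lemma applies, and covers $B$ with at most $\Lambda$ tiles.

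The only vertices of $Z_l$ that have been used lie in $A_l$, so the rest of $Z_l$ can be partitioned into at most two tiles. There are at most $T$ stages, and each accounts for $t^{O(1)}$ tiles. The theorem follows.
\end{proof}

To pass from repeated edges to repeated cliques, we use the canonical Ramsey theorem~\cite{ER50}.

\begin{lemma}\label{lem:canonical}
For all $k$ and $N$, there is $t'$ such that, for any colouring of the $k$-subsets of $[t']$, there are a set $S\subseteq[t']$ of size $N$ and a set $I\subseteq[k]$ with the following property. Two subsets $\{x_1<\dots<x_k\}$ and $\{y_1<\dots<y_k\}$ of $S$ have the same colour if and only if $x_i=y_i$ for all $i\in I$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By greedy colouring, every $F_m$ is $p$-partite for $p=k\Delta$. Give each non-edge of $H$ a new colour of its own, and let $t'$ be given by Lemma~\ref{lem:canonical} for $N=\max\{t,2p\}$. Among any $t'$ vertices we find a set $S$ as in that lemma. It spans two disjoint edges of $H$ of the same colour, which forces $I=\emptyset$. So all $k$-subsets of $S$ are edges of this colour. Hence $H$ is $(p,t')$-repetitive, and Theorem~\ref{thm:poly} applies.
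\end{proof}

\section{Cycles}\label{sec:cycles}

This section is devoted to Theorem~\ref{thm:cycles}. The upper bound follows the scheme of the previous section, but the leftover vertices must now be grouped much more economically. We will attach them to well-connected monochromatic subgraphs, each of which costs a single cycle and uses up a definite share of the edges.

Suppose that some vertices of an edge-coloured graph are given positive weights $\mu(v)$. The weight of a set is the sum of the weights of its members, and an edge $uv$ has weight $\mu(u)\mu(v)$. Write $e_c(S)$ for the weight of the edges of colour $c$ inside $S$, and $e_c(S,S')$ for the weight of those between disjoint sets $S$ and $S'$. Given $0<\eta\leq1$, a set $Q$ of weighted vertices is a \emph{core of colour $c$} if $e_c(Q)\geq1$ and
\begin{equation}\label{eq:cut}
e_c(S,Q\setminus S)\geq\eta\,\mu(S)\mu(Q\setminus S)\qquad\text{for all }S\subseteq Q.
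\end{equation}
Condition~\eqref{eq:cut} is a weighted form of the cut-density used in~\cite{CFS14}. A vertex $b\notin Q$ is \emph{attached} to $Q$ if its neighbours of colour $c$ in $Q$ have weight at least $\eta$.

\begin{lemma}\label{lem:connect}
Let $T\geq1$, let $Q$ be a core of colour $c$ with $\mu(Q)\leq T$, and let $D\subseteq Q$ have weight at most $\eta^3/(8T)$. Then any two vertices $b$, $b'$ attached to $Q$ are joined by a path of colour $c$ whose interior is a non-empty subset of $Q\setminus D$ with at most $\lceil 8T^2/\eta^3\rceil$ vertices.
\end{lemma}

\begin{proof}
Consider only edges of colour $c$. Let $S_0$ and $S'$ be the neighbourhoods of $b$ and $b'$ in $Q\setminus D$. Both have weight at least $\eta/2$. Let $S_i$ be the set of vertices within distance $i$ of $S_0$ in the graph on $Q\setminus D$. If $S_i\cap S'=\emptyset$, then~\eqref{eq:cut} gives
\[
\eta^3/4\leq e_c(S_i,Q\setminus S_i)\leq T\big(\mu(S_{i+1}\setminus S_i)+\mu(D)\big),
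\]
so $\mu(S_{i+1}\setminus S_i)\geq\eta^3/(8T)$. Thus $S_i$ meets $S'$ for some $i<8T^2/\eta^3$, which gives a path with at most $i+1$ interior vertices.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cycles}]
Let $G$ have ratio at most $\rho$. We may assume that $\rho$ is a large integer. Put
\[
m=\lceil\log\rho\rceil,\qquad T=(2m+1)\rho,\qquad\eta=T^{-5},\qquad L=8T^2/\eta^3,
\]
and note that $m!>T^3$.

Any $4\rho$ vertices span a monochromatic cycle of length at least four, so $G$ is $(2,4\rho)$-repetitive. Consider the sequence of bipartite graphs whose members of even order are cycles and whose members of odd order are obtained by adding an isolated vertex. Applying Lemma~\ref{lem:absorber} to this sequence gives an absolute constant $a$ such that every set $U$ with $|U|\geq\rho^a$ contains sets $A\subseteq Z$ with $|A|=\lfloor\rho^{-a}|U|\rfloor$, where $Z\setminus A'$ can be partitioned into at most four monochromatic cycles for every $A'\subseteq A$. Note also that greedily removing $\lceil\rho\log x\rceil$ monochromatic cycles shrinks any set by a factor of at least $x$.

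Let $U_1=V(G)$. At stage $l$, if $|U_l|<\rho^a$, we partition $U_l$ greedily into $O(\rho\log\rho)$ cycles and stop. Otherwise, we choose $A_l\subseteq Z_l\subseteq U_l$ as above, and remove $O(\rho\log\rho)$ disjoint monochromatic cycles from $U_l\setminus Z_l$ so as to leave a set $R_l$ with $|R_l|\leq|A_l|/L^2$. Each vertex of $A_l$ is given weight $1/|A_l|$.

Next, for each colour $c$ separately, consider the set of vertices in $A_1\cup\dots\cup A_l$ that lie in no core of colour $c$ selected at an earlier stage. Start with the trivial partition of this set. While some part $Q$ has $e_c(Q)\geq1$ but is not a core of colour $c$, split it along a cut that violates~\eqref{eq:cut}. In the final partition, every part $Q$ is either a core, which we \emph{select}, or is \emph{light}, meaning that $e_c(Q)<1$. Let $B_l$ be the set of vertices of $R_l$ that are attached to some core selected at this stage, and put $U_{l+1}=R_l\setminus B_l$.

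During the first $T$ stages, the total weight of the vertices is at most $T$ and that of the edges is at most $T^2/2$. Selected cores of the same colour are disjoint, so at most $T^2/2$ cores are selected in these stages.

We claim that the process stops before $A_T$ is defined. Suppose otherwise, and consider only the first $T$ stages. Call an edge of colour $c$ \emph{exceptional} if
\begin{enumerate}[(a)]
\item it joins different parts of the final partition for $c$ at some stage, or
\item it joins a core of colour $c$ selected at some stage $l$ to a set $A_i$ with $i>l$.
\end{enumerate}
For a given stage and colour, each pair of vertices is separated at most once, so the edges in (a) have weight at most $\eta T^2/2$. There are none unless the colour has total weight at least $1$, which is true of at most $T^2/2$ colours. For a given core and a given $i$, the edges in (b) have weight less than $\eta$, since no vertex of $A_i$ is attached to the core. Altogether, the exceptional edges have weight at most $\eta T^5/4+\eta T^3/2<1/2$.

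Choose $w_l\in A_l$ uniformly and independently for each $l\in[T]$, and let $W=\{w_1,\dots,w_T\}$. The probability that $W$ contains a given set of vertices is at most the product of their weights. So $W$ spans an exceptional edge with probability less than $1/2$. If $Q$ is a light part for colour $c$, then $W\cap Q$ spans a matching of $m$ edges of colour $c$ with probability at most $e_c(Q)^m/m!\leq e_c(Q)/m!$. Summed over all stages, colours and light parts, this is at most $T^3/(2\cdot m!)<1/2$. Fix $W$ so that it spans no exceptional edge and no such matching.

By hypothesis, $W$ spans a cycle $C$ of some colour $c$ with at least $2m+1$ vertices. Let $w_l$ be its vertex of largest index. Suppose that $C$ meets a core $Q$ of colour $c$ selected at some stage $l'<l$, and choose $l'$ as small as possible. Since $w_l\notin Q$, the cycle has an edge $xy$ with $x\in Q$ and $y\notin Q$. If $y\in A_i$ with $i>l'$, then $xy$ is exceptional by (b). Otherwise, by the minimality of $l'$, the vertex $y$ lies in another part of the partition for $c$ at stage $l'$, and $xy$ is exceptional by (a). Hence there is no such core.

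It follows that every vertex of the path $C-w_l$ lies in a light part for $c$ at stage $l-1$. As the path has no exceptional edge, it lies in a single such part. But it contains a matching of $m$ edges, contrary to the choice of $W$. This proves the claim.

Now assign each vertex of each $B_l$ to one core, selected at stage $l$, to which it is attached. A vertex that is alone in being assigned to its core forms a cycle by itself. For each core with two or more assigned vertices, arrange them cyclically and join consecutive ones by Lemma~\ref{lem:connect}, always avoiding the vertices used in earlier paths. At most $|R_l|$ paths are needed for the cores of stage $l$. Each has at most $L$ interior vertices, of weight at most $1/|A_l|$ each. So the total weight used never exceeds $T/L=\eta^3/(8T)$, and the lemma applies every time.

In this way all the sets $B_l$ are covered by at most $T^2/2$ disjoint monochromatic cycles, whose other vertices lie in the sets $A_l$. What is left of each $Z_l$ splits into at most four cycles. The total number of cycles is $O(T\rho\log\rho+T^2)=O(\rho^2\log^2\rho)$.
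\end{proof}

For the lower bound, we need about $d^2/\log d$ lists of at most $d$ colours each, almost all of which can be hit by $d$ colours even after many colours have been forbidden.

\begin{lemma}\label{lem:lists}
Let $d$ be a sufficiently large integer, let $N=\lfloor d^2/(100\log d)\rfloor$ and let $\Gamma$ be a set of size $4N$. There are sets $X_1,\dots,X_N\subseteq\Gamma$, each of size at most $d$, with the following property. For every $E\subseteq\Gamma$ with $|E|\leq N$, some set $Y_E\subseteq\Gamma\setminus E$ of size at most $d$ meets $X_i$ for all but at most $d$ indices $i$.
\end{lemma}

\begin{proof}
Put each element of $\Gamma$ into each $X_i$ independently with probability $\xi=d/(8N)$. By Chernoff's inequality, $|X_i|\leq d$ for all $i$ with probability $1-o(1)$. For $I\subseteq[N]$, call $c\in\Gamma$ \emph{poor for $I$} if $c\in X_i$ for fewer than $\xi|I|/2$ indices $i\in I$. This has probability at most $e^{-\xi|I|/8}$, independently for different $c$. Since $N=o(d^2)$, the probability that some $I$ with $|I|\geq d$ has at least $2N$ poor elements is at most
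\[
\sum_{u\geq d}N^u\,2^{4N}e^{-ud/32}=o(1).
\]
Fix an outcome in which all $|X_i|\leq d$ and there is no such $I$.

Given $E$, build $Y_E$ greedily. While the set $I$ of indices not yet hit has size at least $d$, add an element outside $E$ that is not poor for $I$. This takes at most $d$ steps, because $N(1-\xi/2)^d\leq Ne^{-d^2/(16N)}<1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cycles}]
We may assume that $\rho$ is large. Apply Lemma~\ref{lem:lists} with $d=\lfloor\rho/15\rfloor$. The vertex set of our complete graph is a disjoint union $V_1\cup\dots\cup V_N$, where $V_j$ is in turn a disjoint union of sets $V_{j,E}$, one for each $E\subseteq\Gamma$ with $|E|\leq N$. Working downwards from $j=N$, choose their sizes so that
\begin{equation}\label{eq:sizes}
|V_{j,E}|>2N+\sum_{i>j}|V_i|.
\end{equation}
The edges inside $V_j$ receive colour $c_j$, where $c_1,\dots,c_N$ are distinct and lie outside $\Gamma$. If $i<j$ and $X_i\cap Y_E\neq\emptyset$, then the edges between $V_i$ and $V_{j,E}$ receive a colour from $X_i\cap Y_E$. Each remaining edge receives a colour used nowhere else, and we call these edges \emph{stray}.

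We first bound the ratio. Let $S$ be a set of $n\geq 1$ vertices. If some $V_j$ contains at least $n/(4d)$ of them, then these vertices form a sufficiently long cycle of colour $c_j$. Otherwise, $n>4d$, and each vertex of $S\cap V_j$ sends at most $d\cdot n/(4d)=n/4$ stray edges to $S\cap(V_1\cup\dots\cup V_{j-1})$. So $S$ spans at least $\binom n2-n^2/4\geq n^2/5$ edges that are not stray. At a vertex of $V_{j,E}$, such edges use only the at most $3d$ colours in $X_j\cup Y_E\cup\{c_j\}$.

We now average over the colours, as in~\cite{CS16}. If colour $c$ appears on $m_c$ of these edges, and these meet $n_c$ vertices, then $\sum_c m_c\geq n^2/5$ and $\sum_c n_c\leq 3dn$. Hence $m_c/n_c\geq n/(15d)$ for some $c$. This colour has a subgraph with minimum degree at least $n/(15d)$, and therefore a cycle with at least $n/(15d)\geq n/\rho$ vertices. So the ratio is at most $\rho$.

Suppose that there is a partition into fewer than $N$ monochromatic cycles, and let $E$ be the set of colours from $\Gamma$ that they use. Fix $j$ and consider $V_{j,E}$. At most $2N$ of its vertices lie on cycles with one or two vertices, and no longer cycle contains a stray edge. Since $Y_E\cap E=\emptyset$, every edge with a colour from $E$ that meets $V_{j,E}$ leads to some $V_i$ with $i>j$. By orienting the cycles and taking successors, we see that at most $\sum_{i>j}|V_i|$ vertices of $V_{j,E}$ lie on longer cycles with colours from $E$. By~\eqref{eq:sizes}, some cycle must have colour $c_j$. This holds for each of the $N$ values of $j$, a contradiction. Thus at least $N=\Omega(\rho^2/\log\rho)$ cycles are needed.
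\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\noindent
{\bf One colour per edge.}
Our arguments repeatedly use the fact that different colours have disjoint edge sets, and this cannot be avoided. On the vertex set $\mathbb F_2^d\setminus\{0\}$, place a clique of colour $f$ on $\{x:f(x)=1\}$ for every non-zero linear functional $f$, allowing edges to carry several colours. By averaging, every vertex set has at least half of its members in one of these cliques. However, any $d-1$ functionals vanish at a common non-zero vector, so at least $d$ monochromatic cycles are needed even to cover the vertices.

\vspace{3mm}
\noindent
{\bf Sharper bounds.}
The two bounds in Theorem~\ref{thm:cycles} differ by a factor of $\log^3\rho$, and we do not know the true order. An $r$-locally coloured complete graph has ratio $O(r)$, so in this special case our upper bound is weaker than that of~\cite{CS16} by a logarithmic factor. Our lower bound shows that near-linear estimates such as those in~\cite{GRSS06,S20} cannot follow from the presence of long monochromatic cycles in all subsets alone.

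For $r$-coloured complete graphs, Ramsey's theorem allows us to take $p=\Delta+1$ and $t=r^{O(r\Delta)}$ in Theorem~\ref{thm:poly}. For fixed $\Delta$, this gives $r^{O(r)}$ tiles, whereas the bound in~\cite{CM21} is $\exp(\exp(r^{O(r)}))$. We have not tried to optimise the dependence on $\Delta$.

\vspace{3mm}
\noindent
{\bf Classes that are not hereditary.}
Corollary~\ref{cor:dichotomy} says nothing about hypotheses that fail to pass to induced subgraphs. Examples include minimum degree conditions and the $r$-mean colourings considered in~\cite{CS16,BLM26}. In such hosts, a large set with no repeated colour may be covered with the help of vertices outside it. It would be interesting to find a criterion that accounts for these cases as well. Lemma~\ref{lem:patch} may be useful here, since its proof does not use the assumption that the colouring is repetitive.

\begin{thebibliography}{99}

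\bibitem{BL24}
D. Bandyopadhyay and A. Lo, Polynomial bounds for monochromatic tight cycle partition in $r$-edge-coloured $K_n^{(k)}$, arXiv:2408.17176.

\bibitem{BLM26}
C. Bir\'o, R. Lang, R. R. Martin, G. O. Mota, A. Pokrovskiy, M. Ruszink\'o and G. N. S\'ark\"ozy, Monochromatic cycle partitions in $3$-mean edge-colourings, arXiv:2607.29336.

\bibitem{BCFPS20}
S. Bustamante, J. Corsten, N. Frankl, A. Pokrovskiy and J. Skokan, Partitioning edge-colored hypergraphs into few monochromatic tight cycles, {\it SIAM J. Discrete Math.} {\bf 34} (2020), 1460--1471.

\bibitem{CFS09}
D. Conlon, J. Fox and B. Sudakov, Ramsey numbers of sparse hypergraphs, {\it Random Structures Algorithms} {\bf 35} (2009), 1--14.

\bibitem{CFS14}
D. Conlon, J. Fox and B. Sudakov, Cycle packing, {\it Random Structures Algorithms} {\bf 45} (2014), 608--626.

\bibitem{CS16}
D. Conlon and M. Stein, Monochromatic cycle partitions in local edge colorings, {\it J. Graph Theory} {\bf 81} (2016), 134--145.

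\bibitem{CM21}
J. Corsten and W. Mendon\c{c}a, Tiling edge-coloured graphs with few monochromatic bounded-degree graphs, arXiv:2103.16535.

\bibitem{EGP91}
P. Erd\H{o}s, A. Gy\'arf\'as and L. Pyber, Vertex coverings by monochromatic cycles and trees, {\it J. Combin. Theory Ser. B} {\bf 51} (1991), 90--95.

\bibitem{ER50}
P. Erd\H{o}s and R. Rado, A combinatorial theorem, {\it J. London Math. Soc.} {\bf 25} (1950), 249--255.

\bibitem{FS09}
J. Fox and B. Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, {\it Combinatorica} {\bf 29} (2009), 153--196.

\bibitem{GJ21}
A. Gir\~ao and O. Janzer, Tiling with monochromatic bipartite graphs of bounded maximum degree, arXiv:2109.09642.

\bibitem{GS16}
A. Grinshpun and G. N. S\'ark\"ozy, Monochromatic bounded degree subgraph partitions, {\it Discrete Math.} {\bf 339} (2016), 46--53.

\bibitem{Gy16}
A. Gy\'arf\'as, Vertex covers by monochromatic pieces -- a survey of results and problems, {\it Discrete Math.} {\bf 339} (2016), 1970--1977.

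\bibitem{GRSS06}
A. Gy\'arf\'as, M. Ruszink\'o, G. N. S\'ark\"ozy and E. Szemer\'edi, An improved bound for the monochromatic cycle partition number, {\it J. Combin. Theory Ser. B} {\bf 96} (2006), 855--873.

\bibitem{LS17}
R. Lang and M. Stein, Local colourings and monochromatic partitions in complete bipartite graphs, {\it European J. Combin.} {\bf 60} (2017), 42--54.

\bibitem{LW26}
H. Li and L. Wang, Superlinear lower bounds for monochromatic path partitions, arXiv:2608.09895.

\bibitem{M14}
R. Montgomery, Embedding bounded degree spanning trees in random graphs, arXiv:1405.6559.

\bibitem{M19}
R. Montgomery, Spanning trees in random graphs, {\it Adv. Math.} {\bf 356} (2019), 106793.

\bibitem{Po63}
L. P\'osa, On the circuits of finite graphs, {\it Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} {\bf 8} (1963), 355--361.

\bibitem{S11}
G. N. S\'ark\"ozy, Monochromatic cycle partitions of edge-colored graphs, {\it J. Graph Theory} {\bf 66} (2011), 57--64.

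\bibitem{S20}
G. N. S\'ark\"ozy, Monochromatic partitions in local edge colorings, {\it Acta Math. Hungar.} {\bf 161} (2020), 412--421.

\end{thebibliography}
\end{document}
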